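\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\adv}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sdp}[1]{\|#1\|_{\mathrm{sdp}}}

\title{Robust Estimation for Random Geometric Graphs:\\ A Gap Between Statistics and Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well the latent geometry of a dense random graph on $n$ nodes can be measured after an adversary rewires a $\gamma$ fraction of the nodes. The quantity to estimate is the signed triangle density, which has order $d^{-1/2}$ in dimension $d$. For $d\ge n\log^2n$ we show that the minimax error is $\tilde\Theta(n^{-3/2}+\gamma/n)$, and we give a polynomial-time algorithm with error $\tilde O(n^{-3/2}+\gamma^{3/2}n^{-3/4})$. For every $\gamma\ge n^{-1/4}$ we prove a low-degree lower bound that matches the second rate up to logarithmic factors. Thus, for a small constant $\gamma$, the classical threshold $d\asymp n^3$ for detecting geometry splits in two: a statistical threshold at $n^2$, and a computational one, in the low-degree sense, at $n^{3/2}$. Earlier robust tests required $d=O(n)$. No polynomial gap of this kind occurs without corruptions, under edge corruptions, or in robust estimation for Erd\H{o}s-R\'enyi graphs.
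\end{abstract}

\section{Introduction}

A statistical procedure for networks should keep working when some of the participants do not follow the model. Acharya, Jain, Kamath, Suresh and Zhang~\cite{AJKSZ} formalized this requirement by letting an adversary rewire all edges at a small set of nodes. They estimated the parameter of an Erd\H{o}s-R\'enyi graph in this model, in polynomial time and with an error that is optimal up to logarithms. They observed that their model resembles planted clique, but that their problem meets no corresponding computational barrier.

Two questions remain. What can be estimated robustly in models that, like real networks, have dependent edges and an excess of triangles? And is robustness to corrupted nodes always computationally cheap? We study both in the standard high-dimensional model of such networks.

\begin{definition}[Random geometric graphs]
Let $u_1,\dots,u_n$ be independent and uniform on the unit sphere of $\mathbb R^d$, and put $s_{ij}=\sqrt d\,\langle u_i,u_j\rangle$. The graph $G(n,p,d)$ contains the edge $ij$ when $s_{ij}\ge t_d$, where $t_d$ is defined by $\Pr[s_{12}\ge t_d]=p$. We let $G(n,p,\infty)$ be the Erd\H{o}s-R\'enyi graph $G(n,p)$.
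\end{definition}

Bubeck, Ding, Eldan and R\'acz~\cite{BDER} proved that for constant $p$ the geometry is detectable when $d\ll n^3$ and undetectable when $d\gg n^3$. Their optimal test counts signed triangles, so it is efficient. Bangachev and Bresler~\cite{BB} proved that corrupting a small constant fraction of the \emph{edges} moves the threshold to $d\approx n$, which an efficient test again attains. We show that corrupting nodes separates the two thresholds.

\begin{center}
\begin{tabular}{lccl}
\hline
Corruptions & Any test & Efficient tests & \\
\hline
none & $n^3$ & $n^3$ & \cite{BDER}\\
small constant fraction of edges & $n$ & $n$ & \cite{BB}\\
small constant fraction of nodes & $n^2$ & $n^{3/2}$ & this paper\\
\hline
\end{tabular}
\end{center}

\noindent The table lists the largest detectable dimension, up to logarithms. At $n^{3/2}$, the upper bound is an algorithm and the lower bound is for low-degree polynomials.

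\subsection{Problem Setup}

The density $p\in(0,1)$ is a known constant. A \emph{$\gamma$-adversary} $\adv$ knows all parameters and sees $G\sim G(n,p,d)$. It picks a set $B$ of at most $\gamma n$ nodes and changes any pairs that meet $B$, possibly at random. We observe only the result $\adv(G)$. This is the omniscient adversary of~\cite{AJKSZ}.

For an adjacency matrix $A$, write $\bar A_{ij}=(A_{ij}-p)/\sqrt{p(1-p)}$. The goal is to estimate the \emph{signed triangle density} of the uncorrupted model,
\[
\tau_d=\E\big[\bar A_{12}\bar A_{13}\bar A_{23}\big].
\]
Two neighbors of a node are adjacent with probability $p+p^{-1/2}(1-p)^{3/2}\tau_d$, so $\tau_d$ measures the excess clustering coefficient. It also measures the dimension: $\tau_\infty=0$, and $\tau_d=\beta^3d^{-1/2}+O(1/d)$ for a constant $\beta>0$ (Lemma~\ref{lem:kappa}).

Throughout, $n$ is large, and $c,C$ denote positive constants that depend only on $p$ and may change between occurrences.

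\subsection{Results}

\subsubsection{The Statistical Rate}

\begin{theorem}\label{thm:stat}
Let $\gamma\le 1/400$. There is an estimator such that, for every $d\in[n\log^2n,\infty]$ and every $\gamma$-adversary, with probability $1-o(1)$,
\[
|\hat\tau(\adv(G))-\tau_d|\le C\Big(\frac{\sqrt{\log n}}{n^{3/2}}+\frac{\gamma\log(e/\gamma)}{n}\Big).
\]
\end{theorem}

This estimator takes exponential time. Its error is optimal up to the logarithms.

\begin{theorem}\label{thm:itlb}
Let $0<\gamma\le1$, $K\ge 1$ and $d\ge Kn^2/\gamma^2$. There is a $\gamma$-adversary for which the law of $\adv(G)$ is within total variation distance $C/\sqrt K+1/n$ of $G(n,p)$. Moreover, for every estimator there are $d\in[n^2,\infty]$ and a $\gamma$-adversary for which the error is at least $c(n^{-3/2}+\gamma/n)$ with probability at least $1/3$.
\end{theorem}

\subsubsection{A Polynomial-Time Algorithm}

\begin{theorem}\label{thm:eff}
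Let $\gamma\le 1/400$. There is a randomized polynomial-time estimator such that, for every $d\in[n\log^2n,\infty]$ and every $\gamma$-adversary, with probability $1-o(1)$,
\[
|\hat\tau(\adv(G))-\tau_d|\le C\log n\,\Big(\frac1{n^{3/2}}+\frac{\gamma^{3/2}}{n^{3/4}}\Big).
\]
\end{theorem}

Up to logarithms, this is the statistical rate when at most $\sqrt n$ nodes are corrupted. Beyond that point it is larger by the factor $(\gamma^2n)^{1/4}$.

\subsubsection{A Matching Low-Degree Lower Bound}

Our main result shows that low-degree polynomials cannot avoid this loss. One adversary hides the geometry from all of them simultaneously, including every linear combination of counts of small subgraphs.

\begin{theorem}\label{thm:ld}
Let $n^{-1/4}\le\gamma\le1$, $1\le D\le c\gamma^2n/\log n$ and $K\ge C$. Suppose that
\[
d\ \ge\ K\,\frac{n^{3/2}}{\gamma^3}\,\sqrt D\,\log n .
\]
There is a $\gamma$-adversary with the following property. For $G\sim G(n,p,d)$, $G_0\sim G(n,p)$ and every polynomial $f$ of degree at most $D$ in the adjacency matrix,
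\[
\big|\E f(\adv(G))-\E f(G_0)\big|\le\big(CK^{-2/3}+e^{-c\gamma n}\big)\sqrt{\Var f(G_0)} .
\]
\end{theorem}

For polylogarithmic $D$, the theorem applies to values of $\tau_d$ within a polylogarithmic factor of the error in Theorem~\ref{thm:eff}. As $D$ grows toward $\gamma^2n$, the bound on $d$ grows to the statistical threshold $n^2/\gamma^2$, again up to logarithms. For constant $\gamma$ we obtain the last row of the table.

\begin{corollary}\label{cor:test}
Fix $0<\gamma<1/400$ and let $d=d(n)\to\infty$. Consider testing $G(n,p)$ against $G(n,p,d)$ in the presence of a $\gamma$-adversary.
\begin{enumerate}
\item If $d\ll n^2$, some test succeeds with probability $1-o(1)$. If $d\gg n^2$, no test beats a random guess by more than $o(1)$.
\item If $d\ll n^{3/2}/\log^2n$, a polynomial-time test succeeds with probability $1-o(1)$.
\item If $d\ge n^{3/2+\varepsilon}$ with $0<\varepsilon\le1/2$ fixed, then for some adversary every polynomial of degree at most $n^{2\varepsilon}/\log^3n$ has the same mean under both hypotheses, up to $o(1)$ null standard deviations.
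\end{enumerate}
\end{corollary}

All of these statements are unconditional. Theorem~\ref{thm:ld} is the usual form of evidence for average-case hardness~\cite{Hop,KWB}, but it is not a lower bound for all polynomial-time algorithms, and general conjectures that would turn it into one have counterexamples~\cite{BHJK,JV,Mao}. We do not know a reduction from planted clique. We also leave open whether Theorem~\ref{thm:eff} is tight for $n^{-1/2}\ll\gamma\ll n^{-1/4}$, and we have not optimized the constant $1/400$.

\subsection{Techniques}

Put $\theta=d^{-1/2}$. The signed count of the triangles at one node has mean about $n^2\theta$ and standard deviation about $n$. So each individual node reveals the geometry when $d\ll n^2$, which explains the statistical threshold.

\medskip\noindent\textbf{Upper bound techniques.}
We work with the tensor $T_{ijl}=\bar A_{ij}\bar A_{il}\bar A_{jl}$. An efficient estimator must certify that no small set of nodes accounts for much of the sum of $T$. For edge counts this is a statement about a quadratic form, and eigenvalues suffice. For triangles the form is cubic. We bound it by a semidefinite relaxation, using the Cauchy--Schwarz and partial transposition argument known from tensor PCA and random 3XOR~\cite{HSS,AOW,BM}. The $n^3$ entries of our tensor are functions of only $n^2$ dependent bits, but its slices are conditionally independent, and this is enough.

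The algorithm has the two stages of~\cite{AJKSZ}. A coarse stage samples nodes for deletion, with an optimal semidefinite solution in the role of their top eigenvector. A fine stage trims the marginals of the tensor and gains the factor $\gamma^{3/2}$.

\medskip\noindent\textbf{Lower bound techniques.}
Expose the matrix $M=(s_{ij})$ one node at a time. Each new column is nearly Gaussian with covariance $I+\theta M$, where $M$ is the part exposed so far. We deform this process by giving node $i$ a weight $v_i$ and drawing column $l$ with covariance
\[
I+\theta v_l\diag(v)M\diag(v).
\]
Most weights equal $1$, and the nodes of weight $1$ still span an essentially geometric graph. The other nodes, which the adversary controls, get a large negative weight chosen so that $\E v_i=0$. The bias of triangle $ijl$ changes from $\theta$ to $\theta v_iv_jv_l$, which resembles the spike in tensor PCA.

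The edges of this model are strongly dependent, and we do not compute its Fourier coefficients. The process restricted to a few nodes is a process of the same kind, and its density extends holomorphically to complex weights. A Fourier coefficient vanishes when one of its nodes has weight zero, and terms linear in a weight average to zero. So each node contributes at least two powers of its weight. Cauchy's estimate then bounds all coefficients on a given node set at once.

\subsection{Related Work}

Node-robust estimation of the edge density was introduced in~\cite{AJKSZ} and extended to private estimation, inhomogeneous graphs, sparse graphs and breakdown point $1/2$ in~\cite{CDHS,CDHT}. Community detection under the same corruptions is studied in~\cite{LM,DdHS}. Deleting outliers by spectral scores is a basic method of algorithmic robust statistics~\cite{DKKLMS}.

High-dimensional geometric graphs were introduced in~\cite{DGLU}. For detection without corruptions see~\cite{BDER,BBN,LMSY,DMSWX}. Exposing one node at a time is a standard device there~\cite{BG,LMSY}. The closest work to ours is~\cite{BB}, which couples $G(n,p,d)$ with $G(n,p)$ so that few edges differ. Its test tolerates node corruptions as a special case, but requires $d=O(n)$. We know of no earlier test that tolerates a constant fraction of corrupted nodes when $d\gg n$.

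Computational gaps are known for a \emph{small} geometric or triangle-dense subgraph planted in an Erd\H{o}s-R\'enyi graph~\cite{BLY,SOH,PMM}. In our problem the geometric part can contain all but an arbitrarily small constant fraction of the nodes, and it is the corruptions that hide it. Choosing corruptions to cancel low moments goes back to~\cite{DKS}, and our construction is an instance of quiet planting~\cite{BKW}. The factor $\sqrt D$ in Theorem~\ref{thm:ld} corresponds to the tradeoff known for tensor PCA~\cite{KWB}.

\section{Notation and Preliminaries}

\paragraph{Notation.}
Let $F=[n]\setminus B$ be the set of uncorrupted nodes. We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_{\mathrm F}$ for the Frobenius norm, and $\circ$ for the entrywise product. Scalars are subtracted from arrays entrywise.

Fix disjoint node sets $V_1,V_2,V_3$ of size $m=\lfloor n/3\rfloor$ and let $V=V_1\times V_2\times V_3$. A \emph{box} is a product $S=S_1\times S_2\times S_3\subseteq V$, and $S\cap F$ denotes the box with sides $S_a\cap F$. A box $S'\subseteq S$ is \emph{within $k$ of $S$} if $|S_a\setminus S'_a|\le k$ for $a=1,2,3$.

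For a tensor $R$ on $V$, let $R_S$ be its restriction to $S$ and $R(S)$ the sum of its entries over $S$. We view $R$ as a trilinear form and identify sets with their indicator vectors. The \emph{marginal matrices} of $R_S$ are $R_S(\cdot,\cdot,S_3)$ and its two analogues. The \emph{marginal vectors} are $R_S(\cdot,S_2,S_3)$ and its two analogues.

Let $T_{ijl}=\bar A_{ij}\bar A_{il}\bar A_{jl}$ be the tensor on $V$ formed from $\adv(G)$, and let $\tilde T$ be the one formed from $G$. They agree on $V\cap F$.

\paragraph{Spherical and Gaussian vectors.}
Let $t_\infty$ satisfy $\Pr[\cN(0,1)\ge t_\infty]=p$. Put $h_d(x)=(\mathbb I\{x\ge t_d\}-p)/\sqrt{p(1-p)}$, so that $\bar A_{ij}=h_d(s_{ij})$ in $G$. The next two lemmas are proved in Appendix~\ref{app:conc}.

\begin{lemma}\label{lem:sphere}
Let $d\ge20$ and $N\le d/2$. Fix unit vectors $u_1,\dots,u_N\in\mathbb R^d$ with Gram matrix $\Sigma$. Let $u$ be uniform on the sphere, $s=(\sqrt d\langle u_i,u\rangle)_{i\le N}$ and $g\sim\cN(0,\Sigma)$. Then $\TV(s,g)\le CN/d$, and $\Pr[s\in\mathcal E]\le C\Pr[g\in\mathcal E]$ for every measurable set $\mathcal E$.
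\end{lemma}

Taking $N=1$ shows that $s_{12}$ is sub-Gaussian, and that a standard Gaussian falls between $t_d$ and $t_\infty$ with probability at most $C/d$.

\begin{lemma}\label{lem:kappa}
Define $\kappa$ by $\kappa(s_{12})=\E[h_d(s_{13})h_d(s_{23})\mid u_1,u_2]$. Let $\beta=\E[g\,h_\infty(g)]>0$, where $g\sim\cN(0,1)$. For $d\ge20$, we have $|\kappa(x)|\le C\theta(1+|x|)$ and $\tau_d=\beta^3\theta+O(\theta^2)$.
\end{lemma}

\paragraph{A semidefinite norm.}
For a matrix $\rho$ with rows and columns indexed by $S_1\times S_2$, its partial transpose is $\rho^\Gamma_{ij,i'j'}=\rho_{ij',i'j}$. Call $\rho$ \emph{feasible} if $\rho\succeq0$, $\tr\rho\le1$ and $\rho^\Gamma=\rho$. Let $r_l\in\mathbb R^{S_1\times S_2}$ be the $l$-th slice of $R_S$, written as a vector, and define
\[
\sdp{R_S}=\max_{\rho\text{ feasible}}\Big(\sum_{l\in S_3}r_l^\top\rho\,r_l\Big)^{1/2}.
\]
This is a maximum of seminorms, so it satisfies the triangle inequality. Its square is the value of a semidefinite program of polynomial size.

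\begin{lemma}\label{lem:sdp}
\begin{enumerate}
\item If $S'\subseteq S$, then $\sdp{R_{S'}}\le\sdp{R_S}$.
\item $|R_S(x,y,z)|\le\sdp{R_S}\|x\|\|y\|\|z\|$ for all vectors $x,y,z$.
\item If $w$ is a matrix $Q$ written as a vector, then $\|(ww^\top)^\Gamma\|\le\|Q\|^2$. In particular $\sdp Q=\|Q\|$ when $Q$ is viewed as a tensor with one slice.
\end{enumerate}
\end{lemma}
\begin{proof}
Padding with zeros preserves feasibility, which gives item 1. For unit vectors $x,y$, the matrix $(x\otimes y)(x\otimes y)^\top$ is feasible, so Cauchy--Schwarz in the index $l$ gives item 2. The matrix $(ww^\top)^\Gamma$ represents the map $Z\mapsto QZ^\top Q$, whose norm is at most $\|Q\|^2$. Hence $w^\top\rho w=\langle\rho,(ww^\top)^\Gamma\rangle\le\|Q\|^2$ for feasible $\rho$. Item 2 gives the reverse inequality $\sdp Q\ge\|Q\|$.
\end{proof}

\section{Algorithms for Robust Estimation}

We first list properties that the uncorrupted graph has with high probability. The analysis of both estimators uses nothing else about the model.

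\subsection{Regularity Conditions}

\begin{theorem}\label{thm:reg}
Let $d\in[n\log^2n,\infty]$ and $\tilde R=\tilde T-\tau_d$. There is a constant $C_0$ such that, with probability at least $1-C/\log n$, all of the following hold.
\begin{enumerate}
\item $\sdp{\tilde R}\le C_0n^{3/4}\log n$.
\item Each marginal matrix of $\tilde R$ has spectral norm at most $C_0n\log n$.
\item Each entry of each marginal vector of $\tilde R$ is at most $C_0n\log n$ in absolute value.
\item $|\tilde R(V)|\le n^{3/2}\sqrt{\log n}$.
\item For $1\le k\le m$ and each box $S$ within $k$ of $V$, $\ |\tilde R(S)-\tilde R(V)|\le C_0nk\log(en/k)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:reg}. For the rest of this section we assume that these conditions hold.

\subsection{An Inefficient Estimator}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
Let $k=\lfloor\gamma n\rfloor$ and $\xi=n^{3/2}\sqrt{\log n}+2C_0nk\log(en/k)$, where the second term is zero if $k=0$. Call a number $\mu$ \emph{plausible} if there is a box $S$ within $k$ of $V$ such that
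\[
|(T-\mu)(S')|\le\xi\quad\text{for every box $S'\subseteq S$ within $2k$ of $V$.}
\]
The estimator outputs any plausible number. By conditions 4 and 5, $\tau_d$ is plausible, with $S=V\cap F$.

Let $\mu$ be plausible with witness $S$, and take $S'=S\cap F$. Then $T=\tilde T$ on $S'$, and both $|(T-\mu)(S')|$ and $|(T-\tau_d)(S')|$ are at most $\xi$. Therefore $|\mu-\tau_d|\,(m-2k)^3\le2\xi$, which is the claimed bound.
\end{proof}

\subsection{An Efficient Semidefinite Filter}

Algorithm~\ref{alg:filter} deletes nodes until the semidefinite norm is small. It also applies to a matrix, viewed as a tensor with one slice. In that case only $i$ and $j$ are deleted.\footnote{We treat semidefinite programs as solved exactly. The slack in the constants below absorbs the inverse-polynomial error of the ellipsoid method.}

\begin{algorithm}[ht]
\caption{Semidefinite filter}\label{alg:filter}
\textbf{Input:} a tensor $R$ on a box $S$, a level $\lambda$, an integer $k$.\\
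While $\sdp{R_S}>10\lambda$, and for at most $20k$ rounds:
\begin{enumerate}
\item Find a feasible $\rho$ that attains $\Lambda=\sdp{R_S}$. Its trace is $1$.
\item Draw $(i,j)$ with probability $\rho_{ij,ij}$, and draw $l$ with probability $r_l^\top\rho\,r_l/\Lambda^2$.
\item Delete $i,j,l$ from $S_1,S_2,S_3$, respectively.
\end{enumerate}
\textbf{Return} $S$.
\end{algorithm}

\begin{lemma}\label{lem:filter}
Suppose $|B|\le k$ and the input satisfies $\sdp{R_{S\cap F}}\le\lambda$. With probability at least $1-e^{-k/4}$, Algorithm~\ref{alg:filter} returns a box on which $R$ has semidefinite norm at most $10\lambda$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sdp}, the hypothesis continues to hold after deletions. Consider one round. Let $\varepsilon_1$ be the probability that $l\in B$, and let $\varepsilon_2$ be the probability that $i\in B$ or $j\in B$. We claim that $\max(\varepsilon_1,\varepsilon_2)\ge1/10$.

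Split $S_1\times S_2$ into four product blocks according to which coordinates lie in $B$, and let $\Pi_0,\dots,\Pi_3$ be the coordinate projections onto them. Let $\Pi_0$ correspond to the block with both coordinates in $F$. Because the blocks are products, each $\Pi_a\rho\,\Pi_a$ is feasible. Its trace $\pi_a$ satisfies $\pi_1+\pi_2+\pi_3=\varepsilon_2$. The triangle inequality gives
\[
\Lambda\sqrt{1-\varepsilon_1}=\Big(\sum_{l\in S_3\cap F}r_l^\top\rho\,r_l\Big)^{1/2}\le\sum_{a=0}^3\Big(\sum_{l\in S_3\cap F}r_l^\top\Pi_a\rho\,\Pi_a r_l\Big)^{1/2}.
\]
The term $a=0$ is at most $\lambda<\Lambda/10$. Each other term is at most $\Lambda\sqrt{\pi_a}$, by rescaling $\Pi_a\rho\,\Pi_a$ to have trace $1$. Hence $\sqrt{1-\varepsilon_1}\le1/10+\sqrt{3\varepsilon_2}$. This is false if $\varepsilon_1,\varepsilon_2<1/10$, which proves the claim.

So each round deletes a node of $B$ with conditional probability at least $1/10$. Once all of $B$ is gone, the norm is at most $\lambda$. The filter therefore fails with probability at most $\Pr[\mathrm{Bin}(20k,1/10)<k]\le e^{-k/4}$.
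\end{proof}

\subsection{A Fine Trimming Algorithm}

From now on, set
\[
k=\lceil\max(\gamma n,\sqrt n)\rceil,\qquad \lambda=(C_0+1)\,n^{3/4}\log n .
\]
We use four quantities to measure how much a sum of entries can change when $O(k)$ nodes are deleted. Below, $Q$ ranges over the marginal matrices of $R_S$ and $x$ over its marginal vectors:
\begin{align*}
q_3(R_S)&=\sdp{R_S}, & q_2(R_S)&=k^{-1/2}\max_Q\|Q\|,\\
q_1(R_S)&=k^{-3/2}\max_x\max_{|U|\le k}\Big|\sum_{i\in U}x_i\Big|, & q_0(R_S)&=k^{-3/2}|R(S)| .
\end{align*}
Let $q(R_S)$ be the largest of the four. It is computable in polynomial time.

\begin{lemma}\label{lem:stab}
Let $S'$ be within $63k$ of $S$, and write $q_a=q_a(R_S)$.
\begin{enumerate}
\item Each marginal matrix of $R_{S'}$ is within $C\sqrt k\,q_3$, in spectral norm, of the corresponding submatrix of the marginal matrix of $R_S$.
\item Each marginal vector of $R_{S'}$ is within $Ck(q_2+q_3)$, in Euclidean norm, of the corresponding subvector of the marginal vector of $R_S$.
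\item $|R(S')-R(S)|\le Ck^{3/2}(q_1+q_2+q_3)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_a=S_a\setminus S'_a$. Its indicator has norm at most $\sqrt{63k}$. Substitute $\one_{S_a'}=\one_{S_a}-\one_{U_a}$ and expand. Up to symmetry, the differences consist of the following terms, which we bound by Lemma~\ref{lem:sdp} and the definitions.

For item 1, $\|R_S(\cdot,\cdot,U_3)\|\le C\sqrt kq_3$. For item 2, $\|R_S(\cdot,U_2,S_3)\|\le Ckq_2$ and $\|R_S(\cdot,U_2,U_3)\|\le Ckq_3$. For item 3, the terms $R(U_1,S_2,S_3)$, $R(U_1,U_2,S_3)$ and $R(U_1,U_2,U_3)$ are at most $Ck^{3/2}$ times $q_1$, $q_2$ and $q_3$ in absolute value, respectively.
\end{proof}

Algorithm~\ref{alg:test} tests a candidate value $\mu$ by making $q_3$, $q_2$ and $q_1$ small in turn. The constants $C_1$ and $C_2$ are fixed in the proof of Lemma~\ref{lem:complete}. The final box is always within $62k$ of $V$.

\begin{algorithm}[ht]
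\caption{Filtering and trimming}\label{alg:test}
\textbf{Input:} the tensor $T$ and a candidate $\mu$. Put $R=T-\mu$.
\begin{enumerate}
\item Run Algorithm~\ref{alg:filter} on $R_V$ at level $\lambda$, and call the result $S^1$.
\item Run Algorithm~\ref{alg:filter} on each of the three marginal matrices of $R_{S^1}$ at level $C_1\lambda\sqrt k$. Obtain $S^2$ from $S^1$ by removing every node deleted in one of these runs.
\item For each marginal vector of $R_{S^2}$, mark the $2k$ nodes with the largest absolute entries. Obtain $S^3$ from $S^2$ by removing the marked nodes.
\item Accept $\mu$ if $q(R_{S^3})\le C_2\lambda$.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:complete}
If $|\mu-\tau_d|\le n^{-3/2}$, then $\mu$ is accepted with probability at least $1-4e^{-k/4}$.
\end{lemma}
\begin{proof}
Let $R'=\tilde T-\mu$, which agrees with $R$ on $V\cap F$. The shift from $\tau_d$ to $\mu$ changes the quantities in conditions 1--4 by at most $1$, $\sqrt n$, $\sqrt n$ and $n^{3/2}$. Since $k\ge\sqrt n$, it follows that
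\begin{equation}\label{eq:clean}
q(R'_V)\le\lambda,\qquad \|x\|_\infty\le\lambda\sqrt k\ \text{ for each marginal vector $x$ of $R'_V$.}
\end{equation}
In steps 2--4 we compare $R$ on the current box $S$ with $R'$ on $V$ by applying Lemma~\ref{lem:stab} twice. One application is to $R$ and $S\cap F\subseteq S$, and the other is to $R'$ and $S\cap F\subseteq V$. We assume that all four runs of the filter succeed.

\emph{Step 1.} We have $\sdp{R_{V\cap F}}\le\lambda$. By Lemma~\ref{lem:filter}, $q_3\le10\lambda$ on $S^1$, and hence on every smaller box.

\emph{Step 2.} By item 1 of Lemma~\ref{lem:stab}, each marginal matrix of $R_{S^1}$, restricted to rows and columns in $F$, is within $C\lambda\sqrt k$ of a submatrix of a marginal matrix of $R'_V$. So its norm is at most $C_1\lambda\sqrt k$ for a suitable $C_1$, and Lemma~\ref{lem:filter} applies. The three marginal matrices of $R_{S^1}$, restricted to the nodes of $S^2$, therefore have norm at most $10C_1\lambda\sqrt k$. By item 1 again, $q_2\le C\lambda$ on both $S^2$ and $S^3$.

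\emph{Step 3.} Let $x$ be a marginal vector of $R_{S^2}$. By item 2, its restriction to $F$ is within $C\lambda k$ of a subvector of a marginal vector of $R'_V$. At most $k$ coordinates of the difference exceed $C\lambda\sqrt k$. By \eqref{eq:clean} and $|B|\le k$, at most $2k$ coordinates of $x$ exceed $(C+1)\lambda\sqrt k$ in absolute value, and these are removed. Passing to $S^3$ changes the remaining coordinates by a vector of norm $O(\lambda k)$, by item 2. Thus $q_1(R_{S^3})\le C\lambda$.

\emph{Step 4.} By item 3, $|R(S^3)-R'(V)|\le C\lambda k^{3/2}$, so $q_0(R_{S^3})\le C\lambda$. We take $C_2$ larger than the constants in these four bounds.
\end{proof}

\begin{lemma}\label{lem:sound}
Every accepted $\mu$ satisfies $|\mu-\tau_d|\le C\lambda k^{3/2}/n^3$.
\end{lemma}
\begin{proof}
Let $S=S^3\cap F$. It is within $63k$ of $V$, and $63k\le m/2$ because $\gamma\le1/400$. Apply item 3 of Lemma~\ref{lem:stab} to $T-\mu$ on $S^3$, using acceptance. Apply it also to $\tilde T-\tau_d$ on $V$, using \eqref{eq:clean} with $\tau_d$ in place of $\mu$. Both $|(T-\mu)(S)|$ and $|(\tilde T-\tau_d)(S)|$ are then at most $C\lambda k^{3/2}$. Since $T=\tilde T$ on $S$, we get $|\mu-\tau_d|\,(m/2)^3\le C\lambda k^{3/2}$.
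\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Run Algorithm~\ref{alg:test} for every $\mu\in n^{-3/2}\mathbb Z\cap[-1,1]$, and output any accepted value. This takes polynomial time. By Theorem~\ref{thm:reg} and Lemma~\ref{lem:complete}, some value is accepted with probability $1-o(1)$. By Lemma~\ref{lem:sound}, the error is at most $Ck^{3/2}n^{-9/4}\log n$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
The negative statements follow from Theorem~\ref{thm:itlb} and from Theorem~\ref{thm:ld} with $K=\sqrt{\log n}$. If $d\ge n\log^2n$, the tests compare the estimate of Theorem~\ref{thm:stat} or~\ref{thm:eff} with $\tau_d/2$, and they succeed because $\tau_d\asymp d^{-1/2}$.

If $d<n\log^2n$, first restrict to $n'=\lfloor d^{3/4}\rfloor$ uniformly random nodes. With probability $1-o(1)$, at most $n'/400$ of them are corrupted. Since $n'\log^2n'\le d\ll (n')^{3/2}/\log^2n'$, the efficient test applies to this subgraph.
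\end{proof}

\section{Lower Bounds for Parameter Estimation}

Both lower bounds couple $G\sim G(n,p,d)$ with another graph $G^*$ so that the two agree outside a small set of nodes. Such a coupling defines a $\gamma$-adversary. Given $G$, it draws $G^*$ from its conditional law. It outputs $G^*$ if rewiring at most $\gamma n$ nodes suffices to do so, and outputs $G$ otherwise.

Throughout this section $d\ge2n$ is finite and $L=4\sqrt{\log n}$.

\subsection{Coupling One Node at a Time}\label{sec:coupling}

Let $M$ be a random symmetric matrix with zero diagonal that is generated column by column. Suppose that, given the past, the column $(M_{il})_{i<l}$ has law $\cN(0,\Sigma_l)$, where $\Sigma_l$ has unit diagonal. Let $G^*$ contain the edge $ij$ when $M_{ij}\ge t_\infty$. Some nodes are \emph{eligible}, and eligibility of $l$ is determined before step $l$.

We generate $M$ and $u_1,\dots,u_n$ together, maintaining a set $U$ of \emph{matched} nodes. If $l$ is not eligible, draw $u_l$ and column $l$ independently, and leave $l$ unmatched. If $l$ is eligible, draw $(s_{il})_{i\in U}$ and $(M_{il})_{i\in U}$ from a maximal coupling of their conditional laws given the joint past. Then draw $u_l$ and the rest of the column from their conditional laws. Add $l$ to $U$ if, for every $i\in U$,
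\[
M_{il}=s_{il},\qquad |M_{il}|\le L,\qquad M_{il}\text{ is not between }t_d\text{ and }t_\infty .
\]
Both processes have the correct laws, and $G$ and $G^*$ agree on $U$.

\begin{lemma}\label{lem:couple}
Given the past, an eligible node $l$ fails to be matched with probability at most
\[
\frac{Cn}{d}+\frac1{n^2}+\TV\Big(\cN(0,I+\theta M_{U\times U}),\ \cN\big(0,(\Sigma_l)_{U\times U}\big)\Big).
\]
\end{lemma}
\begin{proof}
The Gram matrix of $(u_i)_{i\in U}$ is $I+\theta M_{U\times U}$. By Lemma~\ref{lem:sphere}, the conditional law of $(s_{il})_{i\in U}$ is within $Cn/d$ of the first Gaussian. Each $M_{il}$ is conditionally $\cN(0,1)$, so it violates one of the last two requirements with probability at most $2e^{-L^2/2}+C/d$. Take a union bound over $i$.
\end{proof}

\subsection{The Information-Theoretic Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:itlb}]
Take $\Sigma_l=I$ and make every node eligible, so that $G^*\sim G(n,p)$. We use the bound $\TV(\cN(0,I+Z),\cN(0,I))\le2\|Z\|_{\mathrm F}$. For $\|Z\|_{\mathrm F}\le1/2$ it follows from Pinsker's inequality, because the relative entropy is at most $\|Z\|_{\mathrm F}^2/2$. Otherwise it is trivial.

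Since $\E\|M\|_{\mathrm F}\le n$, Lemma~\ref{lem:couple} bounds the expected number of unmatched nodes by $C\theta n^2+1/n$. By Markov's inequality, this number exceeds $\gamma n$ with probability at most $C\theta n/\gamma+1/n$. This proves the first statement.

Without corruptions, $\TV(G(n,p,d),G(n,p))\to0$ whenever $d/n^3\to\infty$~\cite[Theorem 1]{BDER}. So for $d=\lceil K\min(n^3,n^2/\gamma^2)\rceil$ with $K$ a large constant, some adversary brings $G(n,p,d)$ within distance $1/3$ of $G(n,p)$. By Lemma~\ref{lem:kappa}, $\tau_d-\tau_\infty\ge c(n^{-3/2}+\gamma/n)$. On one of these two instances, any estimator errs by half of this amount with probability at least $1/3$.
\end{proof}

\subsection{An Adversary that Hides the Geometry}

Assume the hypotheses of Theorem~\ref{thm:ld}. Draw independent weights
\[
v_i=\begin{cases}1&\text{with probability }1-\gamma/4,\\ 1-4/\gamma&\text{with probability }\gamma/4.\end{cases}
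\]
They satisfy $\E v_i=0$, $\E v_i^2\le4/\gamma$ and $|v_i|\le4/\gamma$. Let $B_0=\{i:v_i\ne1\}$.

Write $[x]_L=\max(-L,\min(x,L))$, applied entrywise to matrices. Given $v$, generate $M$ column by column. At step $l$, form
\begin{equation}\label{eq:Z}
Z_l=\big(\theta\,v_iv_jv_l\,[M_{ij}]_L\big)_{i,j<l}
\end{equation}
and take $\Sigma_l=I+Z_l$. The exception is that, if $\|Z_l\|>1/2$, we say that the process \emph{stalls}, and we use the covariance $I$ at this step and all later ones.

\begin{lemma}\label{lem:stall}
With probability at least $1-e^{-c\gamma n}$, we have $|B_0|\le\gamma n/2$ and the process does not stall.
\end{lemma}
\begin{proof}
The bound on $|B_0|$ follows from the Chernoff bound. Condition on such a $v$, and let $Y$ be the strictly upper triangular part of $[M]_L$. Given the past, each column of $Y$ is an odd $1$-Lipschitz function of a centered Gaussian vector with covariance at most $\frac32I$. Gaussian concentration, applied one column at a time, gives $\E\exp(a\,x^\top Yy)\le\exp(3a^2/4)$ for all unit vectors $x,y$ and real $a$. A union bound over $1/4$-nets shows that, except with probability $2e^{-\gamma n}$,
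\[
\|[M]_L\|\le C\sqrt n\qquad\text{and}\qquad\|([M]_L)_{B_0\times B_0}\|\le C\sqrt{\gamma n}.
\]
Each $Z_l$ is a principal submatrix of $\theta v_l\diag(v)[M]_L\diag(v)$. Splitting rows and columns according to $B_0$,
\[
\|Z_l\|\le C\theta\gamma^{-1}\big(\gamma^{-1}\sqrt n+\gamma^{-2}\sqrt{\gamma n}\big)\le C\theta\gamma^{-5/2}\sqrt n\le\frac{C}{\gamma\,n^{1/4}\sqrt{\log n}} .
\]
This is less than $1/2$ because $\gamma\ge n^{-1/4}$.
\end{proof}

\begin{lemma}\label{lem:legal}
There is a $\gamma$-adversary such that $\adv(G)=G^*$ with probability at least $1-e^{-c\gamma n}$.
\end{lemma}
\begin{proof}
Use the coupling of Section~\ref{sec:coupling}, where $l$ is eligible if $v_l=1$ and the process has not stalled at or before step $l$. All matched nodes have weight $1$, and all entries between them lie in $[-L,L]$. Hence $(\Sigma_l)_{U\times U}=I+\theta M_{U\times U}$ for eligible $l$, and the last term in Lemma~\ref{lem:couple} is zero.

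An eligible node thus fails with conditional probability at most $Cn/d+n^{-2}\le\gamma/4$. More than $\gamma n/2$ eligible nodes fail with probability at most $e^{-\gamma n/12}$. On the event of Lemma~\ref{lem:stall}, at most $\gamma n/2$ nodes are ineligible.
\end{proof}

\subsection{The Low-Degree Lower Bound}

For a set $H$ of pairs, let $\chi_H=\prod_{ij\in H}\bar A_{ij}$. These functions form an orthonormal basis under $G(n,p)$. Let $f=\sum_{|H|\le D}\hat f(H)\chi_H$. For a node set $J$, let $f_J$ be the sum of the terms in which the nodes covered by $H$ are exactly $J$. Then
\[
f=\E f(G_0)+\sum_{2\le|J|\le2D}f_J,\qquad \Var f(G_0)=\sum_{2\le |J|\le 2D}\|f_J\|_2^2 ,
\]
where $\|\cdot\|_2$ is the $L^2$ norm under $G(n,p)$. We regard $f_J$ as a function of $M_{J\times J}$ through the threshold $t_\infty$.

We will compare $M_{J\times J}$ with the process \eqref{eq:Z} run on the nodes of $J$ alone, and we allow complex weights. Let $Z$ be a complex symmetric matrix with zero diagonal and $\|Z\|_{\mathrm F}\le1/10$. For a real vector $y$, define
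\[
\ell(Z;y)=\exp\Big(-\tfrac12\tr\log(I+Z)+\tfrac12\,y^\top\big(I-(I+Z)^{-1}\big)y\Big),
\]
with the logarithm given by its power series. When $Z$ is real, this is the density of $\cN(0,I+Z)$ with respect to $\cN(0,I)$.

\begin{lemma}\label{lem:ell}
For every such $Z$ and $y\sim\cN(0,I)$, we have $\E|\ell(Z;y)|^2\le2$.
\end{lemma}
\begin{proof}
Let $P$ be the real part of $I-(I+Z)^{-1}=Z-Z^2+\cdots$. It is symmetric and $\|P\|_{\mathrm F}\le1/9$. We have $\tr Z=0$, and $|\tr Z^a|\le10^{-a}$ for $a\ge2$. So $|\tr P|$ and $|\tr\log(I+Z)|$ are at most $1/90$. Since $-\frac12\log(1-2x)\le x+2x^2$ for $|x|\le1/4$,
\[
\E|\ell(Z;y)|^2\le e^{1/90}\det(I-2P)^{-1/2}\le\exp\Big(\frac1{90}+\frac1{90}+\frac2{81}\Big)\le2.\qedhere
\]
\end{proof}

Fix $J$ with $|J|=b\le2D$, and set $r_b=(10\,\theta bL)^{-1/3}$. The hypothesis on $d$ gives
\begin{equation}\label{eq:thetaL}
\theta L\le4K^{-1/2}\gamma^{3/2}n^{-3/4}D^{-1/4}.
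\end{equation}
Hence $r_b^{-3}\le80K^{-1/2}\gamma^3\big(D/(\gamma^2n)\big)^{3/4}$. For large $K$ this implies $r_b\ge8/\gamma$, so $|v_i|\le r_b/2$.

For $w\in\mathbb C^J$ with all $|w_i|\le r_b$, and $l\in J$, let $Z_l^w=(\theta w_iw_jw_l[M_{ij}]_L)$, indexed by $i,j\in J$ with $i,j<l$. Then $\|Z^w_l\|_{\mathrm F}\le b\,\theta r_b^3L=1/10$ for every $M$. Define
\[
\mathcal L_w(M)=\prod_{l\in J}\ell\big(Z_l^w;\,(M_{il})_{i\in J,\,i<l}\big).
\]
Let $\E_0$ denote expectation when the entries of $M$ above the diagonal are independent $\cN(0,1)$ variables. For real $w$, the function $\mathcal L_w$ is the density, under $\E_0$, of the process run on $J$ alone with weights $w$. The next lemma is the main step.

\begin{lemma}\label{lem:cauchy}
$\displaystyle\big|\E_v\,\E_0[f_J\,\mathcal L_{v_J}]\big|\le\|f_J\|_2\Big(\frac{8\sqrt2}{\gamma\,r_b^2}\Big)^{b}.$
\end{lemma}
\begin{proof}
Let $\Phi(w)=\E_0[f_J\mathcal L_w]$. Integrating the columns from last to first and using Lemma~\ref{lem:ell} gives $\E_0|\mathcal L_w|^2\le2^b$. Hence $|\Phi(w)|\le2^{b/2}\|f_J\|_2$. For each $M$, the function $w\mapsto\mathcal L_w(M)$ is holomorphic on the open polydisc of radius $r_b$. By the uniform $L^2$ bound and the theorems of Fubini and Morera, so is $\Phi$. Cauchy's estimate now gives
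\[
\Phi(w)=\sum_{\alpha\in\mathbb Z_{\ge0}^J}c_\alpha w^\alpha,\qquad|c_\alpha|\le2^{b/2}\|f_J\|_2\,r_b^{-|\alpha|}.
\]

Suppose $w_i=0$. Then $Z_i^w=0$, so the factor $l=i$ of $\mathcal L_w$ equals $1$. For $l>i$, row and column $i$ of $Z_l^w$ vanish, and so do those of $I-(I+Z_l^w)^{-1}$. Factors with $l<i$ do not involve node $i$. Thus $\mathcal L_w$ does not depend on any entry of $M$ at node $i$. Every $\chi_H$ in $f_J$ contains a pair at node $i$, and the corresponding factor has mean zero under $\E_0$. Therefore $\Phi(w)=0$.

It follows that $c_\alpha=0$ unless every $\alpha_i\ge1$. The weights are independent and centered, so terms with some $\alpha_i=1$ vanish when we average over $v$. The series converges absolutely at $v_J$, since $|v_i|\le r_b/2$. Hence
\[
|\E_v\Phi(v_J)|\le2^{b/2}\|f_J\|_2\Big(\sum_{a\ge2}\frac{\E|v_1|^a}{r_b^a}\Big)^b\le2^{b/2}\|f_J\|_2\Big(\frac{2\,\E v_1^2}{r_b^2}\Big)^b .
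\]
The lemma follows from $\E v_1^2\le4/\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ld}]
Take the adversary of Lemma~\ref{lem:legal}. We first pass from the full process to the processes on small sets. Fix $J$ and condition on $v$. Until a stall, the conditional law of $(M_{il})_{i\in J,\,i<l}$ given the \emph{entire} past is $\cN(0,I+Z_l^{v_J})$, for each $l\in J$. This holds because the relevant submatrix of \eqref{eq:Z} involves only nodes of $J$. Let $M'$ copy $M_{J\times J}$ until a stall and then continue by the rule for $J$ alone, with fresh randomness. Then $M'$ has density $\mathcal L_{v_J}$, and it equals $M_{J\times J}$ unless the full process stalls.

By Lemmas~\ref{lem:stall} and~\ref{lem:legal}, each $H$ with at most $D$ pairs and node set $J$ therefore satisfies
\[
\big|\E\chi_H(\adv(G))-\E_v\E_0[\chi_H\mathcal L_{v_J}]\big|\le C^De^{-c\gamma n}.
\]
There are at most $n^{2D}$ nonempty such $H$. By Cauchy--Schwarz, these errors contribute at most $(Cn)^De^{-c\gamma n}\sqrt{\Var f(G_0)}$ to $|\E f(\adv(G))-\E f(G_0)|$. If the constant in the bound on $D$ is small enough, this is at most $e^{-c\gamma n/2}\sqrt{\Var f(G_0)}$.

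For the main term, Lemma~\ref{lem:cauchy} and Cauchy--Schwarz give
\[
\Big|\sum_J\E_v\E_0[f_J\mathcal L_{v_J}]\Big|^2\le\Var f(G_0)\sum_{b=2}^{2D}\binom nb\Big(\frac{128}{\gamma^2r_b^4}\Big)^b
\le\Var f(G_0)\sum_{b=2}^{2D}\Big(\frac{Cn\,b^{1/3}(\theta L)^{4/3}}{\gamma^2}\Big)^b .
\]
By \eqref{eq:thetaL} and $b\le2D$, the expression in the last parentheses is at most $CK^{-2/3}$. For large $K$ the sum is at most $CK^{-4/3}$. Taking square roots completes the proof.
\end{proof}

\appendix

\section{Concentration Inequalities}\label{app:conc}

We write $\|X\|_a=(\E|X|^a)^{1/a}$ and $\|X\|_{\psi_1}=\sup_{a\ge2}\|X\|_a/a$. We use the following standard results. In the first two, the matrices $Y_1,\dots,Y_m$ are independent, have dimensions at most $n^2$, and satisfy $\|Y_i\|\le b$. Each of these two bounds fails with probability at most $n^{-10}$.
\begin{itemize}
\item \emph{Matrix Hoeffding}~\cite{Tro}. If $\E Y_i=0$, then $\|\sum_i Y_i\|\le Cb\sqrt{m\log n}$.
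\item \emph{Matrix Chernoff}~\cite{Tro}. If $Y_i\succeq0$, then $\|\sum_i Y_i\|\le C(\|\sum_i\E Y_i\|+b\log n)$.
\item \emph{Bernstein}~\cite{Ver}. A sum of at most $k$ independent centered variables with $\psi_1$ norm at most $b$ exceeds $Cbx$ in absolute value with probability at most $2e^{-x}$, for $x\ge k$.
\item \emph{Hanson--Wright}~\cite{RV}. If $\zeta$ has independent centered coordinates bounded by a constant and $Q$ has zero diagonal, then $\|\zeta^\top Q\zeta\|_{\psi_1}\le C\|Q\|_{\mathrm F}$.
\item \emph{Gaussian moments}~\cite{Pis}. For locally Lipschitz $\Psi$ and $z\sim\cN(0,I)$, we have $\|\Psi(z)-\E\Psi(z)\|_a\le C\sqrt a\,\big\|\,\|\nabla\Psi(z)\|\,\big\|_a$ for $a\ge2$.
\item \emph{Gram matrices}~\cite[Theorem 5.58]{Ver}. If $d\ge Cn$, the Gram matrix of at most $n$ independent uniform unit vectors in $\mathbb R^d$ is within $1/2$ of $I$ in spectral norm, except with probability $2e^{-cn}$.
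\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:sphere}]
After a rotation, the $u_i$ lie in the span of the first $N$ coordinates. Then $s$ and $g$ are images, under the same linear map, of the first $N$ coordinates of $\sqrt d\,u$ and of a vector with law $\cN(0,I_N)$. It suffices to compare these two vectors. Their total variation distance is at most $2(N+3)/(d-N-3)$~\cite{DF}.

The vector $\sqrt d\,u$ is a standard Gaussian conditioned to have squared norm $d$. So the ratio of the two densities at $x$ is $\varphi_{d-N}(d-\|x\|^2)/\varphi_d(d)$, where $\varphi_a$ is the $\chi^2_a$ density. By Stirling's formula, the numerator is at most $C/\sqrt{d-N}$ and the denominator is at least $c/\sqrt d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
Let $g,g'$ be standard Gaussians with correlation $\theta x\in[-1,1]$. By Lemma~\ref{lem:sphere} with $N=2$, and the remark following it, $\kappa(x)=\E[h_\infty(g)h_\infty(g')]+O(\theta^2)$. The orthonormal Hermite coefficients $\hat h_a$ of $h_\infty$ satisfy $\hat h_0=0$, $\hat h_1=\beta$ and $\sum_a\hat h_a^2=1$. The last expectation is $\sum_a\hat h_a^2(\theta x)^a$, so
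\[
|\kappa(x)-\beta^2\theta x|\le C\theta^2(1+x^2).
\]
This gives the first claim. Since $\E s_{12}^2=1$, it also gives
\[
\tau_d=\E[h_d(s_{12})\kappa(s_{12})]=\beta^2\theta\,\E[s_{12}h_d(s_{12})]+O(\theta^2).
\]
We can couple $s_{12}h_d(s_{12})$ and $g\,h_\infty(g)$ so that they differ with probability at most $C/d$. By Cauchy--Schwarz, their means differ by $O(\theta)$.
\end{proof}

The edges at a new node are dependent, but they satisfy the same bounds as independent edges.

\begin{lemma}\label{lem:hw}
In the setting of Lemma~\ref{lem:sphere}, assume $\|\Sigma-I\|\le1/2$.
\begin{enumerate}
\item For every function $\phi$, the covariance matrix of $(\phi(s_i))_{i\le N}$ has norm at most $C\,\E\phi(g_1)^2$.
\item If $y_i=h_d(s_i)$ and $Q$ has zero diagonal, then $\|y^\top Qy-\E y^\top Qy\|_{\psi_1}\le C\|Q\|_{\mathrm F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For any function $\Psi$ and $a\ge2$, Lemma~\ref{lem:sphere} gives
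\[
\|\Psi(s)-\E\Psi(s)\|_a\le2\|\Psi(s)-\E\Psi(g)\|_a\le C\|\Psi(g)-\E\Psi(g)\|_a .
\]
So we may replace $s$ by $g$. The covariance in item 1 is then $\sum_{a\ge1}\hat\phi_a^2\,\Sigma^{\circ a}$, in terms of the Hermite coefficients of $\phi$. The entrywise product with a correlation matrix does not increase the spectral norm, so $\|\Sigma^{\circ a}\|\le3/2$. This proves item 1.

For item 2, assume that $Q$ is symmetric. Write $g=g'+z/\sqrt2$, with $g'\sim\cN(0,\Sigma-I/2)$ and $z\sim\cN(0,I)$ independent. Let $\eta=\E[y\mid g']$ and $\zeta=y-\eta$. Each $\eta_i$ is a $C$-Lipschitz function of $g'_i$. Given $g'$, the coordinates of $\zeta$ are independent, centered and bounded. We have
\[
y^\top Qy=\zeta^\top Q\zeta+2\zeta^\top Q\eta+\eta^\top Q\eta .
\]
The first term has $a$-th moment norm at most $Ca\|Q\|_{\mathrm F}$, by Hanson--Wright. The second term, and the third after centering, have $a$-th moment norm at most $C\sqrt a\,\big\|\,\|Q\eta\|\,\big\|_a$. These two bounds follow from Hoeffding's inequality and the Gaussian moment inequality, respectively.

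Finally, $|\E y_i|\le C/d$, so item 1 gives $\E\|Q\eta\|^2\le\E\|Qy\|^2\le C\|Q\|_{\mathrm F}^2$. Since $\|Q\eta\|$ is a $C\|Q\|$-Lipschitz function of $g'$, we get $\big\|\,\|Q\eta\|\,\big\|_a\le C\sqrt a\,\|Q\|_{\mathrm F}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:reg}}\label{app:reg}

By symmetry among the three sides, it suffices to treat sums over the third index. We take $d$ finite. For $d=\infty$, the same proof applies with independent standard Gaussians $s_{ij}$ and $\kappa=0$, conditioning on $X$ below instead of on latent vectors.

\paragraph{Splitting the tensor.}
For $i\in V_1$ and $j\in V_2$, let
\[
X_{ij}=h_d(s_{ij}),\qquad W_{ij}=\phi(s_{ij}),\qquad\text{where }\phi=h_d\,\kappa-\tau_d .
\]
We extend $\phi$ by zero outside $[-\sqrt d,\sqrt d]$. By Lemma~\ref{lem:kappa}, $|\phi(x)|\le C\theta(1+|x|)$. By rotation invariance, $X_{ij}$ and $W_{ij}$ have mean zero given either one of $u_i,u_j$.

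For $l\in V_3$, let $y_l=(h_d(s_{il}))_{i\in V_1}$ and $z_l=(h_d(s_{jl}))_{j\in V_2}$. The $l$-th slice of $\tilde T$ is $\diag(y_l)X\diag(z_l)$. Let $\mathcal F$ be generated by the latent vectors of $V_1\cup V_2$. The $l$-th slice of $\tilde R$ equals $W+\Delta_l$, where
\[
\Delta_l=\diag(y_l)X\diag(z_l)-\E\big[\diag(y_l)X\diag(z_l)\mid\mathcal F\big].
\]
Given $\mathcal F$, the matrices $\Delta_l$ are independent, identically distributed and centered.

\paragraph{A good event.}
Let $\mathcal E$ be the event that the Gram matrix of the vectors of $V_1\cup V_2$ is within $1/2$ of $I$, and that
\[
\|X\|\le C\sqrt{n\log n},\qquad\|W\|\le C .
\]
We claim that $\Pr[\mathcal E]\ge1-n^{-2}$. The first requirement is the bound on Gram matrices. For the others, condition on the vectors of $V_2$, assuming that their Gram matrix is within $1/2$ of $I$. The rows of $X$ are then independent and centered, and so are the rows of $W$. By Lemma~\ref{lem:hw}, their covariances have norm at most $C$ and $C\theta^2$, respectively.

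The rows of $X$ have squared length at most $Cn$. Except with probability $n^{-10}$, all rows of $W$ have squared length at most $C\theta^2n\log n$. Apply the matrix Chernoff bound to the outer products of the rows, replacing any longer row by zero. This gives $\|X\|^2\le Cn\log n$ and $\|W\|^2\le C\theta^2n\log^2n\le C$, which proves the claim.

Condition on $\mathcal F$, and assume $\mathcal E$. Apply Lemma~\ref{lem:hw} to the bilinear form $y_l^\top(Q\circ X)z_l$. We obtain
\begin{equation}\label{eq:slice}
\|\Delta_l\|\le C\sqrt{n\log n}\quad\text{surely},\qquad\|\langle Q,\Delta_l\rangle\|_{\psi_1}\le C\|Q\|_{\mathrm F}\quad\text{for every matrix }Q .
\end{equation}
We now verify the five conditions. Condition 4 fails with probability $O(1/\log n)$, and the others with probability $O(1/n)$.

\paragraph{Condition 1.}
The tensor whose slices all equal $W$ has semidefinite norm $\sqrt m\,\|W\|\le C\sqrt n$, by Lemma~\ref{lem:sdp}. Let $\delta_l$ be $\Delta_l$ written as a vector, and let $\Omega=\E[\delta_l\delta_l^\top\mid\mathcal F]$. By \eqref{eq:slice}, $\|\Omega\|\le C$. For every feasible $\rho$,
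\[
\sum_l\delta_l^\top\rho\,\delta_l=m\langle\rho,\Omega\rangle+\Big\langle\rho,\sum_l(\delta_l\delta_l^\top-\Omega)^\Gamma\Big\rangle\le Cn+\Big\|\sum_l(\delta_l\delta_l^\top-\Omega)^\Gamma\Big\| .
\]
The last summands are independent and centered. By Lemma~\ref{lem:sdp} and \eqref{eq:slice}, each has norm at most $Cn\log n$. The matrix Hoeffding bound shows that their sum has norm at most $C(n\log n)^{3/2}$. Condition 1 follows from the triangle inequality.

\paragraph{Conditions 2 and 3.}
The marginal matrix is $mW+\sum_l\Delta_l$. Its norm is at most $Cn\log n$, by the matrix Hoeffding bound. Entry $l$ of the marginal vector is $\one^\top W\one+\one^\top\Delta_l\one$. The first term is at most $m\|W\|\le Cn$ in absolute value. The second has $\psi_1$ norm at most $Cn$, so a union bound over $l$ gives condition 3.

\paragraph{Condition 4.}
We have $\tilde R(V)=m\,\one^\top W\one+\sum_l\one^\top\Delta_l\one$. By \eqref{eq:slice}, the second term has conditional variance at most $Cn^3$. Without conditioning, the entries of $W$ are centered and pairwise uncorrelated, so the first term has second moment at most $Cn^4\theta^2\le Cn^3$. Apply Chebyshev's inequality to each term.

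\paragraph{Condition 5.}
With $U_a=V_a\setminus S_a$,
\[
\tilde R(V)-\tilde R(S)=\tilde R(U_1,V_2,V_3)+\tilde R(S_1,U_2,V_3)+\tilde R(S_1,S_2,U_3).
\]
By symmetry, it suffices to bound the last term uniformly over boxes within $k$ of $V$, since the other two terms have the same form with the sides permuted. It equals
\[
|U_3|\,\one_{S_1}^\top W\one_{S_2}+\sum_{l\in U_3}\one_{S_1}^\top\Delta_l\one_{S_2}.
\]
The first part is at most $Ckn$ in absolute value. The second is a sum of at most $k$ independent centered variables with $\psi_1$ norm at most $Cn$. By Bernstein's inequality, it exceeds $Cnk\log(en/k)$ in absolute value with probability at most $2(en/k)^{-6k}$. There are at most $(en/k)^{3k}$ boxes within $k$ of $V$, and $(en/k)^{-3k}\le n^{-3}$. A union bound over the boxes and over $k$ completes the proof. \qed

\end{document}
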